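\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pf}[1][Proof]{\noindent{\it #1:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A Short Proof of the Existence of KPP Type Fronts in Space-Time
Periodic Shear Flows and of the Variational Principle for Their Minimal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nolen and Xin that a mean zero
space-time periodic shear flow carries a traveling front of minimal speed
for every positive reaction, and that for the strict KPP reaction this
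speed is given by a variational principle. Fronts of all admissible speeds
are obtained by letting a small forcing term tend to zero. The sharp lower
bound on the speed comes from the second derivative test at a single point.
Apart from the eigenfunction in the statement, the proof needs only the weak
maximum principle and textbook linear parabolic theory. A variant, in which
a slowly varying drift selects the speed, gives the combustion front
without a continuation argument.
\end{abstract}

\section{Introduction}

A flame in a moving fluid travels at a speed that depends on the flow, and
shear flows are the basic examples in which this dependence can be analyzed
(see \cite{BN}, \cite{NX03}, \cite{Xin00} and references therein). For
shears that are periodic in both space and time, Nolen and Xin \cite{NX}
proved the existence of fronts and a variational formula for the minimal KPP
speed. Our purpose is to prove their results by more elementary means.

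The model is
\begin{equation}
u_t=\Delta_x u+b(y,t)\,u_{x_1}+f(u),\qquad x=(x_1,y)\in\R\times\R^{n-1},
\label{pde}
\end{equation}
where $n\ge2$, and $b$ is smooth, has period one in each variable, and has
mean zero over the period cell $T^n$. Throughout, $f\in C^1([0,1])$,
$f\ge0$ and $f(0)=f(1)=0$. In the terminology of \cite{NX}, $f$ is
\begin{itemize}
\item of {\it KPP type} if $f>0$ on $(0,1)$;
\item {\it strict KPP} if, in addition, $f(u)\le f'(0)u$ on $[0,1]$;
\item of {\it combustion type} if $f'(1)<0$ and, for some $\theta\in(0,1)$,
$f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$.
\end{itemize}
A KPP type reaction may have $f'(0)=0$ or $f'(1)=0$, and no nondegeneracy
of $b$ is required.

Write $u=U(s,y,\tau)$ with $s=x_1-ct$ and $\tau=t$, and set
\[
\Sigma=\R\times T^n,\qquad
L_c=\Delta_{s,y}+(c+b(y,\tau))\,\partial_s-\partial_\tau .
\]
A {\it front of speed $c$} is a classical solution $U:\Sigma\to[0,1]$ of
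\begin{gather}
L_cU+f(U)=0, \label{eq}\\
\lim_{s\to-\infty}U=0,\qquad \lim_{s\to+\infty}U=1
\qquad\text{uniformly on }T^n. \label{lim}
\end{gather}
With these signs the speeds are negative, and ``minimal'' refers to $|c|$.

The main result of \cite{NX} (Theorem 3.1, Proposition 3.1 and Theorem 4.1
there) has two parts. For $f$ of KPP type there is a front whose speed
$c^*<0$ is minimal among all fronts. If $f$ is strict KPP, then
\begin{equation}
c^*=-\inf_{\lambda>0}\frac{\mu(\lambda)}{\lambda}, \label{var}
\end{equation}
where $\mu(\lambda)$ is the principal eigenvalue \cite{Hess} of the problem
\begin{equation}
\Delta_y\phi-\phi_\tau+[\lambda^2+\lambda b+f'(0)]\,\phi=\mu(\lambda)\,\phi,
\qquad \phi>0\ \text{ on }T^n. \label{eig}
\end{equation}

The proof in \cite{NX} first constructs combustion fronts by the
continuation method of \cite{Xin92}. This involves sliding, exponential
decay, Fredholm theory and a speed estimate from \cite{NX03}. The ignition
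cut-off is then removed as in \cite{BN}. More general space-time periodic
media were treated by Nolen, Rudd and Xin \cite{NRX} and by Nadin
\cite{Nad}. Another route is Weinberger's theory of monotone recursions
\cite{W82,W02,LWL}, extended to periodic semiflows in \cite{LYZ,FYZ}. The
shortest form of its existence argument known to us is due to Yagisita
\cite{Yag}, for monotone functions on the line. He iterates
$u\mapsto\max\{Q[u],\eps w\}$, where $Q$ is the shifted time-one map and $w$
comes from a supersolution, then translates and lets $\eps\to0$.

Our existence proof is a differential version of that idea. We add the
forcing $\eps(\chi(s)-U)$ to (\ref{eq}), where $\chi$ is a fixed ramp.
Ordinary monotone iteration \cite{Sat} then works on all of $\Sigma$,
starting from zero, and one limit $\eps\to0$ produces the minimal front. No
nonlinear semiflow, spreading speed, truncated domain or nonzero
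subsolution has to be constructed.

The principal simplification is in the harder half of (\ref{var}), which
says that no front is slower than the formula allows. In \cite{NX},
following \cite{BH}, one takes a limit of normalized translates of the tail
of a monotone front, which rests on the Harnack inequality, and applies the
strong maximum principle to its logarithmic derivative. In \cite{W02} and
\cite{Nad} the bound is deduced from a spreading theorem for the Cauchy
problem. In \cite{RR,NR} it follows by comparison with subsolutions built
from exponentials of several rates. We use only the decay rate $\lambda$ of
the front itself, and evaluate (\ref{eq}) at an approximate minimum point of
$\log\big(U/(e^{\lambda s}\phi)\big)$. The argument is pure calculus and
does not require $U$ to be monotone. The penalization that produces the
point is the familiar one behind Omori's maximum principle \cite{Om}, and
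$\log\phi$ plays the role of the corrector in Evans' perturbed test
function method \cite{Ev}.

Section 2 records the linear facts we use and one integral identity.
Sections 3 and 4 prove the two parts of the main result. They make no use
of combustion fronts. For completeness, section 5 gives a short proof of
the existence and uniqueness of those as well (Theorem 2.1 of \cite{NX}).

\section{Linear Theory and Monotone Solutions}

We write $\norm{\cdot}$ for the supremum norm and
$\av{v}(s)=\int_{T^n}v(s,y,\tau)\,dy\,d\tau$. {\it Monotone} means
nondecreasing in $s$, and all translations are in $s$.

\subsection{Maximum Principle and Estimates}

Let $L=\Delta_{s,y}+a\,\partial_s-\partial_\tau$, with $a$ bounded and
Lipschitz on $\Sigma$, and let $K>0$. Since $\tau$ is periodic, every point
of $\Sigma$ is interior, and $Lv\ge0$ at any local minimum of a $C^{2,1}$
function $v$.

\begin{prop}[Weak Maximum Principle]\label{mp}
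Let $v$ be continuous and bounded below on $\Sigma$. If $v$ is $C^{2,1}$
and satisfies $(K-L)v\ge0$ on the set $\{v<0\}$, then $v\ge0$.
\end{prop}

\pf Suppose $\inf v<-\eta<0$. For small $\delta>0$, the function
$v+\delta\sqrt{1+s^2}$ has its minimum at a point where $v<-\eta$. There
$-\delta(1+\norm a)\le Lv\le-K\eta$, which fails for small $\delta$. \done

We also use two standard facts of linear theory \cite{LSU,Lieb}.

\medskip\noindent
{\bf (A) Solvability.} If $g$ is bounded and uniformly H\"older on
$\Sigma$, then $(K-L)v=g$ has a bounded classical solution on $\Sigma$.
Indeed, the time-one map of the Cauchy problem contracts the supremum norm
by the factor $e^{-K}$, and its fixed point gives a periodic solution.

\medskip\noindent
{\bf (B) Interior estimates ($L^p$ and Schauder).} If $Lv=g$ classically on
$\Sigma$ and $|v|,|a|,|g|\le C$, then $v$ and $\nabla_{s,y}v$ are bounded
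and uniformly H\"older, with constants depending only on $C$ and $n$. A
sequence of such solutions, with the same $C$, therefore has a subsequence
converging locally uniformly together with the gradients. If the
coefficients and right sides converge locally uniformly to H\"older
functions, the limit is a classical solution of the limiting equation.

\subsection{Limits at Infinity}

\begin{lem}\label{ends}
Let $U:\Sigma\to[0,1]$ be a monotone solution of (\ref{eq}). As
$s\to\pm\infty$, uniformly on $T^n$, $U_s$ tends to $0$ and $U$ tends to
constants $U^\pm$. These satisfy $f(U^\pm)=0$ and
\begin{equation}
c\,(U^+-U^-)=-\int_\Sigma f(U). \label{id}
\end{equation}
\end{lem}

\pf By monotonicity and (B), applied to the translates of $U$, we have
$U\to U^\pm(y,\tau)$ and $U_s\to0$ uniformly, and
$\Delta_yU^\pm-U^\pm_\tau+f(U^\pm)=0$. Integrating over $T^n$ gives
$f(U^\pm)\equiv0$, because $f\ge0$. Multiplying by $U^\pm$ and integrating
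gives $\nabla_yU^\pm=0$, and then $U^\pm_\tau=0$. Finally, the average of
(\ref{eq}) is $\frac{d}{ds}\av{U_s+(c+b)U}=-\av{f(U)}$. Integrate this over
$\R$ and use $\av b=0$. \done

\section{Existence of KPP Type Fronts}

\begin{theo}[Existence and Minimal Speed]\label{exist}
Let $f$ be of KPP type. There is $c^*<0$ such that a front of speed $c$
exists if and only if $c\le c^*$. For each $c\le c^*$ the front can be
chosen monotone.
\end{theo}

Call a nonnegative function $W\in C^{2,1}(\Sigma)$ a {\it barrier} for the
speed $c$ if
\[
L_cW+f(W)\le0\quad\text{wherever }W<1,
\]
$W\to0$ uniformly as $s\to-\infty$, and $W\ge\frac12$ for all large $s$. A
barrier need not be bounded or monotone. Fix the ramp
$\chi(s)=\max\{0,\min\{s,\frac12\}\}$.

\begin{lem}\label{forced}
If $c$ has a barrier and $0<\eps\le1$, then the equation
\begin{equation}
L_cU+f(U)+\eps(\chi-U)=0 \label{feq}
\end{equation}
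has a monotone solution $U:\Sigma\to[0,1]$ whose average $\av U$ takes the
value $\frac14$.
\end{lem}

\pf Translate the barrier so that $W\ge\chi$. Let $K=\norm{f'}+1$ and
\[
G(s,u)=Ku+f(u)+\eps(\chi(s)-u),\qquad 0\le u\le1 .
\]
Then $G$ is nondecreasing in both variables, $0\le G\le K$, and
$(K-L_c)W\ge G(s,W)$ wherever $W<1$. Using (A) and (B), define
\[
v_0=0,\qquad (K-L_c)\,v_{j+1}=G(s,v_j).
\]
By induction, each $v_j$ is monotone and
$0\le v_j\le v_{j+1}\le\min\{1,W\}$. The inductive step is
Proposition \ref{mp}, applied in turn to $v_{j+1}$, $1-v_{j+1}$,
$W-v_{j+1}$, $v_{j+1}-v_j$ and $v_{j+1}(\cdot+h)-v_{j+1}$ with $h>0$. By
(B), the $v_j$ converge to a monotone solution $U\le\min\{1,W\}$ of
(\ref{feq}).

Since $U\le W$, we have $\av U\to0$ as $s\to-\infty$. By (B) again, the
limit $\psi(y,\tau)$ of $U$ as $s\to+\infty$ solves
$\Delta_y\psi-\psi_\tau+f(\psi)+\eps(\frac12-\psi)=0$. Integrating over
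$T^n$ gives $\av\psi\ge\frac12$, so $\av U$ passes through $\frac14$. \done

\pf[Proof of Theorem \ref{exist}] Let $S$ be the set of speeds that have a
barrier. It is not empty, since $e^s$ is a barrier for
$c=-1-\norm b-\norm{f'}$. We claim that every $c$ in the closure of $S$ is
negative and is the speed of a monotone front.

Take $c_k\in S$ with $c_k\to c$. Apply Lemma \ref{forced} with speed $c_k$
and $\eps=1/k$, and translate the solution so that its average at $s=0$ is
$\frac14$. The forcing term is at most $1/k$ in absolute value, whatever
the translation. By (B), a subsequence converges to a monotone solution $U$
of (\ref{eq}) with $\av U(0)=\frac14$. By Lemma \ref{ends}, its limits
$U^-\le\frac14\le U^+$ are zeros of $f$. Hence $U^-=0$, $U^+=1$ and
$c=-\int_\Sigma f(U)<0$, as claimed.

It follows that $c^*=\sup S$ is finite and negative, and is the speed of a
monotone front $U^*$. Every front is a barrier for its own speed, so no
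front has $c>c^*$. If $c\le c^*$, then
$L_cU^*+f(U^*)=(c-c^*)U^*_s\le0$. Thus $c\in S$, and the claim gives a
monotone front of speed $c$. \done

\section{Variational Characterization of the Minimal Speed}

\begin{theo}[Variational Principle]\label{formula}
If $f$ is strict KPP, then $c^*$ is given by (\ref{var}), and the infimum
is attained.
\end{theo}

\pf Let $\lambda>0$, let $\phi$ solve (\ref{eig}), and put
$c=-\mu(\lambda)/\lambda$. The function $W=e^{\lambda s}\phi$ satisfies
\[
L_cW+f'(0)W=(\mu(\lambda)+c\lambda)W=0 .
\]
Since $f(u)\le f'(0)u$, it is a barrier. Hence
$c^*\ge-\mu(\lambda)/\lambda$ for every $\lambda>0$. A strict KPP reaction
has $f'(0)>0$, so the next lemma gives the reverse inequality for some
$\lambda>0$. \done

\begin{lem}\label{lower}
If $f'(0)>0$ and $U$ is a front of speed $c$, then
$\mu(\lambda)+c\lambda\le0$ for some $\lambda>0$.
\end{lem}

\pf We first check that $U$ has a finite decay rate. Translate so that
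$U\ge\frac12$ at $s=0$, and let $\Lambda=1+|c|+\norm b$. Then
$L_c(U-\frac12e^{\Lambda s})<0$, so $U-\frac12e^{\Lambda s}$ has no local
minimum. It is nonnegative at $s=0$ and tends to $0$ as $s\to-\infty$.
Hence $\frac12e^{\Lambda s}\le U\le1$ for $s\le0$, and
\[
\lambda=\limsup_{s\to-\infty}\ \frac1s\,\min_{T^n}\log U(s,\cdot)
\]
lies in $[0,\Lambda]$. Let $\phi$ solve (\ref{eig}) for this $\lambda$.
For $s\le0$, write
\[
U=e^{\lambda s+z}\phi,\qquad \zeta(s)=\min_{T^n}z(s,\cdot).
\]
As $\log\phi$ is bounded, the definition of $\lambda$ says that
\begin{equation}
\liminf_{s\to-\infty}\ \zeta(s)/|s|=0. \label{slope}
\end{equation}

Fix $\eps>0$ and $s_0<0$. By (\ref{slope}) there is $r<s_0$ with
$\zeta(r)+\eps<\zeta(s_0)+\eps(s_0-r)$. Consider
\[
z+\eps\sqrt{1+(s-r)^2}\qquad\text{on }(-\infty,s_0]\times T^n .
\]
This function tends to $+\infty$ as $s\to-\infty$, again by (\ref{slope}).
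By the choice of $r$, its minimum over $s=r$ is smaller than its minimum
over $s=s_0$. It therefore has an interior minimum point $P$, at which
\[
\nabla_yz=0,\qquad z_\tau=0,\qquad |z_s|\le\eps,\qquad
\Delta_{s,y}z\ge-\eps .
\]
At $P$, equations (\ref{eq}) and (\ref{eig}) give
\begin{align*}
-\frac{f(U)}{U}=\frac{L_cU}{U}
&=\frac{\Delta_y\phi-\phi_\tau}{\phi}+\Delta_{s,y}z
  +(\lambda+z_s)^2+(c+b)(\lambda+z_s)\\
&=\mu(\lambda)+c\lambda-f'(0)+\Delta_{s,y}z+(2\lambda+c+b)z_s+z_s^2\\
&\ge\mu(\lambda)+c\lambda-f'(0)-3\Lambda\eps .
\end{align*}
Let $\eps\to0$ and $s_0\to-\infty$. Then $U(P)\to0$, so the left side tends
to $-f'(0)$, and we obtain $\mu(\lambda)+c\lambda\le0$. Integrating
(\ref{eig}) over $T^n$ shows that $\mu(0)=f'(0)>0$. Hence $\lambda\neq0$.
\done

This completes the proof of the main result.

\section{Combustion Fronts}

\begin{theo}[Existence and Uniqueness]\label{comb}
Let $f$ be of combustion type. There is a monotone front, and its speed is
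negative. Every front is a translate of this one and has the same speed.
\end{theo}

\subsection{Existence}

We replace the unknown constant $c$ by a drift $\beta(s)$ that increases
slowly with $s$. The transition layer then settles where $\beta$ equals the
correct speed. A drift linear in $s$ plays a similar part in Dafermos'
self-similar viscosity method for conservation laws \cite{Daf}.

\medskip\noindent
{\it Step 1: the problem with drift.} Let $K=\norm{f'}+1$, $M=K+\norm b$,
$0<\eps<1$ and $R=M/\eps$. Put
\[
\beta(s)=\max\{-M,\min\{\eps s,M\}\},\qquad L=L_0+\beta(s)\,\partial_s .
\]
The function $W=e^{s+R}$ satisfies $LW+f(W)\le0$ wherever $W<1$, since
$\beta=-M$ there. The function $V=\max\{0,1-e^{R-s}\}$ satisfies $LV\ge0$
wherever $V>0$, since $\beta=M$ there. Define
\[
v_0=V,\qquad (K-L)\,v_{j+1}=Kv_j+f(v_j).
\]
As in Lemma \ref{forced}, Proposition \ref{mp} gives
$V\le v_j\le v_{j+1}\le\min\{1,W\}$. (For $j=0$, note that $v_1\ge0$, so
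$v_1-V$ can be negative only where $V>0$.)

Suppose $v_j$ is monotone. Write $v=v_{j+1}$ and
$p=\sup\max\{0,-v_s\}$, which is finite by (B). For $h>0$,
\[
(K-L)\big(v(\cdot+h)-v\big)\ge\big(\beta(s+h)-\beta(s)\big)\,v_s(\cdot+h)
\ge-\eps hp .
\]
By Proposition \ref{mp}, $v(\cdot+h)-v\ge-\eps hp/K$. Dividing by $h$ and
letting $h\to0$ gives $p\le\eps p/K$, so $p=0$. Thus all the $v_j$ are
monotone. Their limit $U_\eps$ is a monotone solution of
$LU_\eps+f(U_\eps)=0$. It has the limits (\ref{lim}), because
$V\le U_\eps\le\min\{1,W\}$.

\medskip\noindent
{\it Step 2: the speed.} Choose $s_\eps<\tilde s_\eps$ at which
$\max_{T^n}U_\eps$ equals $\theta$ and $(1+\theta)/2$, respectively. Along
a sequence $\eps\to0$ we have $\beta(s_\eps)\to c$ and
$\beta(\tilde s_\eps)\to\tilde c$, with $c\le\tilde c$. Since $\beta$ has
Lipschitz constant $\eps$, (B) lets us assume that $U_\eps(\cdot+s_\eps)$
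and $U_\eps(\cdot+\tilde s_\eps)$ converge to monotone solutions $U$ and
$\tilde U$ of (\ref{eq}), with speeds $c$ and $\tilde c$. As
$f(\tilde U)\not\equiv0$, identity (\ref{id}) gives $\tilde c<0$. Hence
$c<0$.

\medskip\noindent
{\it Step 3: the limits of $U$.} Let
$J(s)=\av{\partial_sU_\eps+(\beta(s_\eps)+b)U_\eps}$. For $s\le s_\eps$ we
have $f(U_\eps)=0$, and averaging the equation gives
\[
J'(s)=\big(\beta(s_\eps)-\beta(s)\big)\av{\partial_sU_\eps}\ge0 .
\]
Also $\liminf_{s\to-\infty}J\ge0$, since $U_\eps$ is monotone and tends to
$0$. So $J\ge0$ for $s\le s_\eps$, and in the limit
$\av{U_s+(c+b)U}\ge0$ for $s\le0$. Letting $s\to-\infty$ and using
Lemma \ref{ends}, we find $cU^-\ge0$. Hence $U^-=0$. Since $U^+\ge\theta$,
identity (\ref{id}) now gives $\int_\Sigma f(U)=-cU^+>0$. Thus $U^+$ is a
zero of $f$ larger than $\theta$, that is, $U^+=1$. \done

\subsection{Comparison and Uniqueness}

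Uniqueness follows by the sliding method, as in \cite{BN} and \cite{NX}.
This is the only place where we need the strong maximum principle
\cite{Lieb}: if $D$ is open and connected, $w\ge0$ and $L_cw\le Cw$ in
$D\times(\tau_1,\tau_0]$ for a constant $C\ge0$, and $w$ vanishes at a
point of $D\times\{\tau_0\}$, then $w\equiv0$ in $D\times(\tau_1,\tau_0]$.

\begin{lem}[Comparison]\label{slide}
Let $f$ be of combustion type. Suppose that $u,\bar u:\Sigma\to[0,1]$ are
$C^{2,1}$, have the limits (\ref{lim}), and satisfy
$L_c\bar u+f(\bar u)\le0\le L_cu+f(u)$. Then $u$ is a translate of
$\bar u$.
\end{lem}

\pf Choose $\sigma\in(\theta,1)$ with $f$ nonincreasing on $[\sigma,1]$.
Put $\bar u^h=\bar u(\cdot+h)$ and $w_h=\bar u^h-u$. Each $w_h$ tends to
$0$ as $|s|\to\infty$. Its infimum is continuous in $h$, tends to $-1$ as
$h\to-\infty$, and tends to $0$ as $h\to+\infty$. So for each small
$\eta>0$ there is $h$ with $\min w_h=-\eta$. Among the minimum points, let
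$P$ have the largest $s$ coordinate, denoted $s_P$.

If $u(P)<\theta$ or $\bar u^h(P)>\sigma$, then
$L_cw_h\le f(u)-f(\bar u^h)\le0$ near $P$. The strong maximum principle
then makes $w_h+\eta$ vanish near $P$ in the time slice of $P$, contrary
to the choice of $P$. Therefore
\[
\theta-\eta\le\bar u^h(P)<u(P)\le\sigma+\eta .
\]
By (\ref{lim}), $s_P$ and $s_P+h$ stay bounded as $\eta\to0$. In the limit
we obtain an $h$ for which $w_h$ is nonnegative and has a zero. Since
$L_cw_h\le\norm{f'}w_h$, the strong maximum principle and periodicity in
$\tau$ give $w_h\equiv0$. \done

Now let $(U,c)$ be the monotone front constructed above, and let
$(U_1,c_1)$ be any front. The quantity $L_{c_1}U+f(U)=(c_1-c)U_s$ does not
change sign. So Lemma \ref{slide} applies at speed $c_1$ to $U$ and $U_1$,
taken in the appropriate order, and $U_1$ is a translate of $U$. Then
$(c_1-c)U_s\equiv0$, which gives $c_1=c$. Theorem \ref{comb} is proved.
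\done

\begin{rmk}
In \cite{NX}, $c^*$ is introduced as a limit of combustion speeds, and this
description also follows. Let $f$ be of KPP type, and let $f_\theta\le f$
be reactions of combustion type converging uniformly to $f$, with speeds
$c_\theta$. If $c_\theta\le c^*$, then $L_{c_\theta}U^*+f_\theta(U^*)$
would be nonpositive and not identically zero, contradicting
Lemma \ref{slide}. So $c^*<c_\theta<0$. Normalize the combustion fronts to
have average $\frac14$ at $s=0$. By (B) and Lemma \ref{ends}, every limit
point of $c_\theta$ is the speed of a front for $f$, and so is at most
$c^*$. Hence $c_\theta\to c^*$.
\end{rmk}

\end{document}
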